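\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CF}{\textsc{Class-Ftg}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Online Packet Forwarding on a Line:\\ Average Flow Time Needs Logarithmic Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A line of routers is the simplest network in which a packet has to be scheduled several times in a row. We study the online problem where unit packets with arbitrary sources and destinations are released over time on a line of $n$ edges, and the goal is to minimize their average flow time. It has been known since 2014 that no algorithm has a constant competitive ratio at unit speed, but not whether constant extra speed is enough, as it is for the maximum flow time. We show that it is not, and we determine how much speed is needed: a constant ratio is achievable \emph{if and only if} the speed is $\Omega(\log n)$. We first give a deterministic algorithm, in which each router looks only at its own buffer, that is $O(n^{1/\lfloor s/2\rfloor})$-competitive at speed $s\geq2$. We then prove that at speed $s$ every algorithm has ratio $2^{\Omega(\mu/\log\mu)}$, where $\mu=(\log n)/s$, even if it is randomized and centralized. At any constant speed the ratio is thus $n^{\Omega(1/\log\log n)}$, which also rules out polylogarithmic guarantees.

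\paragraph{Keywords:} Packet forwarding, Line networks, Average flow time, Online scheduling, Resource augmentation.
\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
A router that holds several packets must choose which one to send first. Worst-case studies of this choice have mostly dealt with the time needed to deliver a whole set of packets \cite{LMR} or with the stability of the queues \cite{BKRSW}. The most common measure of the quality of a network is however the average time that a packet spends in it. For processors, this measure is well understood: algorithms that are far from optimal become competitive when they are given a little more speed \cite{KP}. One would like to know whether faster links play the same role in a network. The first case to settle is the line, since every network with long routes contains a long line.

\paragraph{Packet forwarding on a line.}
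Packets are released over time on a directed path of $n$ edges, each with a source and a destination. Each edge forwards one packet per step, and the other packets wait in unbounded buffers. The \emph{flow time} of a packet is the time from its release to its delivery, and we want to minimize its average. The scheduler is \emph{online}: it learns about a packet when the packet is released. At \emph{speed} $s$ it may forward $s$ packets per edge and per step, and it is compared with the best offline schedule at speed~$1$.

\paragraph{Background.}
The competitive analysis of this problem was initiated by Antoniadis, Barcelo, Cole, Fox, Moseley, Nugent and Pruhs \cite{ABC}. For the \emph{maximum} flow time, they showed that the policies Earliest-Arrival and Furthest-To-Go have constant ratio at speed $1+\epsilon$. For the \emph{average} flow time, they showed that no algorithm has constant ratio at speed~$1$. This left open the existence of an $O(1)$-speed $O(1)$-competitive algorithm. The recent work of Boyar et al.\ \cite{BFL} on the same model concerns the maximum flow time. To our knowledge, no super-constant lower bound on the speed was known.

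Constant speed is enough in neighboring models. Im and Moseley \cite{IM} obtain a $(1+\epsilon)$-speed $O(1/\epsilon^7)$-competitive algorithm when jobs are sent from the root of a tree to identical machines at its leaves. Dinitz and Moseley \cite{DM} obtain constant speed and constant ratio for single-hop transfers in reconfigurable networks. Super-constant speed is known to be necessary for scheduling under general packing constraints \cite{IKM}. With $D$ constraints, a recent preprint \cite{MP} shows that a constant ratio needs speed $\Omega(\sqrt{\log D})$, and that the ratio at constant speed is $\Omega(\log D)$. In that model a job holds an arbitrary set of resources simultaneously. A packet on a line uses consecutive edges, one at a time, so these lower bounds do not apply to it.

\paragraph{Our contribution.}
We answer the question in the negative. All logarithms are in base~$2$.

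\begin{theorem}[Main result]\label{thm:main}
Let $s\geq1$ and $h\geq6$ be integers, and let $n\geq h^{720sh}$. On a line of $n$ edges, no randomized online algorithm is $s$-speed $c$-competitive for the average flow time with $c<\frac1{96}(4/3)^h$.
\end{theorem}

For any fixed $c$, the speed must therefore be $\Omega(\log n)$. A simple algorithm shows that this is the right order. It gives the same bandwidth to each range of path lengths.

\begin{theorem}[Matching speed]\label{thm:alg}
For every integer $s\geq2$, the algorithm \CF\ is $s$-speed $\bigl(1+\lceil(n+1)^{1/\lfloor s/2\rfloor}\rceil\bigr)$-competitive. In particular, it is $3$-competitive at speed $2\lceil\log(n+1)\rceil$.
\end{theorem}

Let $s\geq2$ and $\mu=(\log n)/s$. Taking the largest admissible $h$ in Theorem~\ref{thm:main}, we see that for large $\mu$ the best competitive ratio lies between $2^{\Omega(\mu/\log\mu)}$ and $2^{O(\mu)}$. It is bounded exactly when $\mu$ is bounded.

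\medskip
Section~\ref{sec:def} defines the problem. Section~\ref{sec:alg} presents and analyzes \CF. Section~\ref{sec:walls} introduces random moving walls, which a packet can mostly avoid only if it knows the future. Section~\ref{sec:lb} builds the hard instance out of these walls and proves Theorem~\ref{thm:main}.

\section{Definitions and notations}\label{sec:def}

\paragraph{The problem.}
An instance is given by:
\begin{itemize}
\item a line with nodes $0,\ldots,n$, where \emph{edge} $x$ leads from node $x-1$ to node $x$;
\item a finite set of packets, where packet $j$ has a source $a_j$, a destination $b_j>a_j$ and an integer release time $r_j\geq0$. Its \emph{length} is $b_j-a_j$.
\end{itemize}

\paragraph{Schedule.}
A \emph{step} is a time interval $[t,t+1]$ with $t$ an integer. In an \emph{$s$-speed schedule}, released packets move to the right, each packet crosses at most one edge per step, and each edge is crossed by at most $s$ packets per step. The \emph{position} of a packet is the node where it stands. By convention it is $a_j$ before the release and $b_j$ after the delivery. Our lower bound remains valid if the online algorithm may move a packet over any number of edges in one step, so it also covers links with lower latency.

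\paragraph{Cost.}
If packet $j$ reaches $b_j$ at time $c_j$, its flow time is $c_j-r_j$. The cost of a schedule is the sum of the flow times, which is equivalent to their average. We write $\OPT$ for the least cost of a $1$-speed schedule.

\paragraph{$s$-Speed $c$-Competitive Algorithms.}
The moves of an online algorithm $A$ in step $[t,t+1]$ depend only on the packets released by time $t$, and on its random bits. We write $A_s$ for its cost at speed $s$. It is \emph{$s$-speed $c$-competitive} if $\E[A_s]\leq c\cdot\OPT$ on every fixed instance.

\paragraph{Rounds and bundles.}
We will describe offline schedules at a coarser scale. Time is divided into \emph{rounds} of $10n$ steps. A \emph{bundle} is a set of $n$ packets with a common source and a common destination, released at the start of the same round. A \emph{plan} moves each released bundle, in each round, over any number of consecutive edges. Its \emph{congestion} is the largest number of bundles that cross one edge in one round.

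\begin{fact}[Plans are schedules]\label{fac:plan}
For every plan of congestion at most $5$, there is a $1$-speed schedule with the same positions at the end of every round.
\end{fact}

\begin{proof}
The moves of one round are intervals, and each edge lies in at most $5$ of them. Coloring them greedily from left to right splits them into $5$ families of disjoint intervals. Give $2n$ steps to each family. This is enough for $n$ packets to cross at most $n$ edges in single file.
\end{proof}

\section{The Algorithm \CF}\label{sec:alg}

\paragraph{Definitions.}
Let $\rho=\lceil(n+1)^{1/\lfloor s/2\rfloor}\rceil$. A packet is of \emph{class} $i$ if its length is in $[\rho^i,\rho^{i+1})$. There are at most $\lfloor s/2\rfloor$ classes. The \emph{checkpoints} of class $i$ are the edges whose number is a multiple of $\rho^i$. The path of a packet $j$ contains at least one and at most $\rho$ checkpoints of its class; let $e_j$ be the last one. The packet is \emph{inbound} until it has crossed $e_j$, and \emph{outbound} afterwards.

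\paragraph{The \CF\ Algorithm.}
In each step, each edge forwards at most two packets of each class: a waiting inbound packet with the largest $e_j$, and a waiting outbound packet, whenever they exist.

\smallskip
This is an $s$-speed schedule. Outbound packets are never delayed. Indeed, consider the first time that two undelivered outbound packets of one class are at the same node. They have the same last checkpoint and have moved at every step since crossing it. So they crossed it in the same step while both were inbound, which is impossible.

On inbound packets the algorithm is Furthest-To-Go. We analyze it by following the packets that cause a delay, a classical argument for linear arrays (see \cite{Lei}). Fix a class and one of its checkpoints $e$. Let $J_e$ be the set of packets of this class whose path contains $e$. Let $c_j(e)$ and $c_j^*(e)$ be the times at which $j\in J_e$ reaches node $e$ under \CF\ and in an optimal schedule.

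\begin{lemma}[Checkpoints are served optimally]\label{lem:check}
$\sum_{j\in J_e}c_j(e)\leq\sum_{j\in J_e}c_j^*(e)$.
\end{lemma}

\begin{proof}
Say that a released packet at node $y$ at time $t$ is on \emph{diagonal} $t-y$. Packet $j$ starts on diagonal $d_j=r_j-a_j$. Its diagonal is unchanged when it moves and grows by one when it waits. In both schedules, at most one packet of $J_e$ crosses $e$ on each diagonal. Call $d$ \emph{idle} if none crosses $e$ on diagonal $d$ under \CF.

If $d$ is idle, then every $j\in J_e$ with $d_j\leq d$ crosses $e$ on a diagonal smaller than $d$. Otherwise $j$ is made to wait on diagonal $d$ at some node $y<e$. The inbound packet $j'$ forwarded in its place has $e_{j'}\geq e_j\geq e$, so it belongs to $J_e$, and it reaches node $y+1$ on diagonal $d$. If $y+1<e$, then $j'$ or another packet of $J_e$ is forwarded from there in the next step, and so on. Thus some packet of $J_e$ crosses $e$ on diagonal $d$, a contradiction.

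Now take any integer $d$, and let $d_0\leq d$ be the largest idle diagonal. Under \CF, at least $|\{j\in J_e:d_j\leq d_0\}|+(d-d_0)$ packets of $J_e$ cross $e$ on diagonals up to $d$. In the optimal schedule, at most that many do. So for every $u$, the $u$th crossing occurs no later under \CF\ than in the optimal schedule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The flow time of $j$ is $(c_j(e_j)-r_j)+(b_j-e_j)$. The second terms sum to at most $\OPT$. By Lemma~\ref{lem:check}, the first terms sum to at most
\[
\sum_e\sum_{j\in J_e}(c_j(e)-r_j)\leq\sum_e\sum_{j\in J_e}(c_j^*(e)-r_j)\leq\rho\cdot\OPT,
\]
where $e$ ranges over the checkpoints of each class in turn.
\end{proof}

\section{Random Walls}\label{sec:walls}

From now on, time is measured in rounds. A \emph{wall} occupies a \emph{segment} of consecutive edges during a \emph{lifetime} of consecutive rounds. Their sizes are its \emph{width} and its \emph{duration}, and their product set is its \emph{rectangle}. A wall is \emph{active} during its lifetime. Walls do not restrict the schedules: they only tell us where and when to release packets.

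\paragraph{Cells, rows and gates.}
There are three kinds of walls. The children of a wall are always independent copies of one construction.
\begin{itemize}
\item A \emph{cell} has width $1$, duration $1$ and no children.
\item A \emph{row} consists of $R$ children placed side by side, all with the lifetime of the row.
\item A \emph{gate} with $m$ \emph{phases}, whose children have width $\ell$ and duration $t$, has width $2m^2\ell$ and duration $mt$. Its segment is divided from left to right into $m$ \emph{sectors}, each made of $2m$ \emph{slots} of width $\ell$. Each phase lasts $t$ rounds, and an independent fair coin declares it \emph{lucky} or \emph{unlucky}. Two children $X_p$ and $Y_p$ have phase $p$ as their lifetime. They occupy slots $p$ and $2m+1-p$ of sector $1+u_p$, where $u_p$ is the number of unlucky phases before $p$.
\end{itemize}

\begin{figure}[ht]
\centering
{\small
\begin{tabular}{l|*{6}{c|}|*{6}{c|}}
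\multicolumn{1}{c}{}&\multicolumn{6}{c}{sector 1}&\multicolumn{6}{c}{sector 2}\\
slot&1&2&3&4&5&6&1&2&3&4&5&6\\\hline
phase 1 (lucky)&$X_1$&&&&&$Y_1$&&&&&&\\\hline
phase 2 (unlucky)&&$X_2$&&&$Y_2$&&&&&&&\\\hline
phase 3&&&&&&&&&$X_3$&$Y_3$&&\\\hline
\end{tabular}}
\caption{The first two sectors of a gate with three phases. A packet that crosses $X_1$ and stops just before $Y_1$ has no active child ahead of it in phase~2. A packet that stops just before $Y_2$ is behind both active children again in phase~3.}
\label{fig:gate}
\end{figure}

For $p<m$, the definition gives the following two properties (see Figure~\ref{fig:gate}).
\begin{itemize}
\item[(L)] If phase $p$ is lucky, then $X_{p+1}$ and $Y_{p+1}$ lie to the right of $X_p$ and to the left of $Y_p$.
\item[(U)] If phase $p$ is unlucky, then $X_{p+1}$ and $Y_{p+1}$ lie to the right of $Y_p$.
\end{itemize}
The children of a wall have disjoint segments, so \emph{two walls share an edge only if one is a descendant of the other}. The tree of walls, their widths and their lifetimes are deterministic. Only the locations are random, and the location of a wall is determined by the coins of the phases that have ended when its lifetime starts.

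\paragraph{Passing a wall.}
The \emph{thickness} $S(W)$ of a wall $W$ is the number of its cells that are active in any one round of its lifetime. It is $1$ for a cell, $R$ times the thickness of a child for a row, and twice the thickness of a child for a gate.

A packet \emph{passes} $W$ if its position is at most the left end of $W$ when the lifetime starts, and at least the right end of $W$ when the lifetime ends. It is \emph{blind} in $W$ if, for every round of the lifetime, its positions at the start and at the end of the round are determined by the coins of the phases that have ended by the start of that round.

A packet that knows the coins can skip $Y_p$ whenever phase $p$ is lucky. The next lemma shows that a blind packet gains nothing from this possibility.

\begin{lemma}[Blind packets pay the full thickness]\label{lem:blind}
If a packet is blind in $W$, then the expected number of cells of $W$ that it passes is at least $S(W)\cdot\Pr[\text{it passes }W]$.
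\end{lemma}

\begin{proof}
We use induction on the tree, noting that the packet is blind in every child of $W$. The claim is trivial for a cell. A packet that passes a row passes all its children, which settles this case.

Let $W$ be a gate. Let $L_p$, $\xi_p$ and $\eta_p$ be the indicators of the events that phase $p$ is lucky, that the packet passes $X_p$, and that it passes $Y_p$. Let $z_p$ be the right end of $X_p$ if phase $p$ is lucky, and the right end of $Y_p$ otherwise.

If the packet passes $W$, there is a first phase $p$ at whose end its position is at least $z_p$. At the start of that phase, its position is at most the left end of $X_p$. This is clear if $p=1$. If $p>1$, the position is smaller than $z_{p-1}$, and (L) or (U) applies. So the packet passes $X_p$ if the phase is lucky, and passes $Y_p$ otherwise. Hence
\[
\mathbf 1[\text{it passes }W]\leq\sum_{p}\bigl(L_p\,\xi_p+(1-L_p)\,\eta_p\bigr).
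\]
As the packet is blind, $\xi_p$ and $\eta_p$ are determined by the coins of phases that end strictly before phase $p$ does. They are therefore independent of $L_p$, and $\sum_p\E[\xi_p+\eta_p]\geq2\Pr[\text{it passes }W]$. The induction hypothesis, applied to the children, which have thickness $S(W)/2$, gives the claim.
\end{proof}

\section{Logarithmic Speed is Necessary}\label{sec:lb}

The idea of the construction is as follows. We nest $40s$ ranks of walls, and let each of these walls send a stream of packets across its own segment. By Lemma~\ref{lem:blind}, every rank that an online algorithm serves in time uses a constant amount of bandwidth on the average cell. So it cannot serve most ranks in time. An offline schedule can use the lucky phases to steer each stream around almost all the walls of lower rank, and then the streams hardly ever meet.

The difficulty is that going around walls slows a stream down. It cannot afford to do so at every level of the tree. Yet it must do so at more and more levels as one goes deeper, since a deep wall has to be spared by many ancestors. We therefore insert a few extra gates, with many phases, at the ranks divisible by large powers of two. These ranks are rare enough to keep $\log n$ linear in $s$.

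\paragraph{The instance.}
Fix $s\geq1$, $h\geq6$ and $n\geq h^{720sh}$. Let $\nu(k)$ be the exponent of the largest power of two that divides $k$. Set
\[
q=40s,\qquad h_k=h+3\nu(k),\qquad
m_i=\begin{cases}2^h&\text{if }i=1,\\ 32h&\text{if }2\leq i\leq h,\\ 32h\cdot2^{i-h}&\text{if }i>h.\end{cases}
\]
A wall of \emph{rank} $0$ is a cell. For $1\leq k\leq q$ and $1\leq i\leq h_k$, a gate of \emph{type} $(k,i)$ has $m_i$ phases. Its children are gates of type $(k,i+1)$ if $i<h_k$. If $i=h_k$, they are rows of $\prod_{i'\leq h_k}(m_{i'}/2)$ walls of rank $k-1$. A wall of \emph{rank} $k$ is a gate of type $(k,1)$.

Let $T_0=1$, $T_k=T_{k-1}\prod_{i\leq h_k}m_i$ and $T=T_q$. Multiplying the factors contributed by each level shows that a wall of rank $k$ has duration $T_k$, thickness $T_k$ and width $T_k^3$, and that it contains $(T_k/T_l)^2$ walls of each rank $l\leq k$.

\begin{fact}[The walls fit on the line]\label{fac:size}
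$T^3\leq h^{720sh}$.
\end{fact}

The computation is in the appendix. We place one wall of rank $q$ on the first $T^3$ edges, starting at time $0$. \emph{Every wall of rank $k\geq1$ releases one bundle at the start of each of its first $T_k/2$ rounds, to be sent from its left end to its right end.} There are no other packets. Rank $k$ thus has $T^2/(2T_k)$ bundles in total. Our unit of cost is the cost of one bundle that waits for one round.

\begin{lemma}[Online cost]\label{lem:online}
Every online algorithm $A$ has $\E[A_s]\geq qT^2/8$.
\end{lemma}

\begin{proof}
Fix the random bits of $A$, which are independent of the coins. The moves of $A$ during a round depend only on the bundles released by the start of that round. These are determined by the coins of the phases that have ended by then. So every packet is blind in the wall that releases it.

Let $\beta_k$ be the expected fraction of the packets of rank $k$ that pass their own wall. There are $nT^2/(2T_k)$ such packets, and their walls have thickness $T_k$. By Lemma~\ref{lem:blind}, the expected number of pairs formed by a packet and a cell that it passes is at least $\sum_k\beta_k\,nT^2/2$. On the other hand, there are $T^2$ cells. A packet that passes a cell crosses its edge during its round, and at most $10ns$ packets can do so. Hence $\sum_k\beta_k\leq20s=q/2$.

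A packet of rank $k$ that does not pass its wall is undelivered when the lifetime ends, so its flow time is at least $T_k/2$. Thus
$\E[A_s]\geq\sum_{k=1}^q(1-\beta_k)\frac{T^2}{2T_k}\cdot\frac{T_k}2\geq qT^2/8$.
\end{proof}

\paragraph{Obstacles and cuts.}
We turn to the offline schedule. Fix all the coins and a wall $\omega$ of rank $k\geq1$. For $i\geq1$, let $k_i$ be the largest $l\in\{1,\ldots,k\}$ with $h_l\geq i$. We only consider the values of $i$ for which it exists. By the definition of $h_l$,
\begin{equation}\label{eq:ki}
k_i=k\quad\text{for }i\leq h,\qquad\qquad k-k_i+1\leq2^{\lceil(i-h)/3\rceil}\quad\text{for }i>h.
\end{equation}
The gates of type $(k_i,i)$ in the subtree of $\omega$ are its \emph{$i$-gates}, and we say that they are \emph{selected} by $\omega$. Let $t_i$ be the length of their phases. The \emph{obstacles} of $\omega$ are the children $Y_p$ of selected gates for which phase $p$ is lucky. We want to route the bundles of $\omega$ outside the rectangles of its obstacles.

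A \emph{cut} of length $\tau\geq0$ is a non-decreasing map $\gamma$ from $\tau$ consecutive rounds of the lifetime of $\omega$ to edges of its segment. The cut \emph{visits} a wall in round $t$ if $(\gamma(t),t)$ lies in the rectangle of that wall. The rounds in which it visits a given wall are consecutive. A round of the cut is \emph{blocked} if the cut visits an obstacle in that round, and \emph{free} otherwise.

\begin{lemma}[A cut visits few selected gates]\label{lem:visit}
If a cut of length $\tau$ visits $v_i$ of the $i$-gates, then $\sum_it_iv_i\leq\tau/4+6T_k/2^h$.
\end{lemma}

\begin{proof}
A gate of type $(l,i)$ has thickness $T_l/2^{i-1}$ and phases of length $T_l/(m_1\cdots m_i)$. The quotient of these numbers,
\[
w_i=m_1\cdots m_i/2^{i-1},
\]
does not depend on $l$. We have $w_1=2^h$ and $w_i=w_{i-1}m_i/2\geq2w_{i-1}$.

Fix $i$ with $v_i\geq1$, and let $S=w_it_i$ be the thickness of an $i$-gate. An ancestor $U$ of an $i$-gate within $\omega$ contains exactly $S(U)/S$ active $i$-gates in each round of its lifetime. Define the \emph{index} of an $i$-gate as the number of active $i$-gates to its left, in any round of its lifetime. It is a sum of one term for each proper ancestor $U$ within $\omega$. If $C$ is the child of $U$ that contains the gate, this term is $S(C)/S$ times the number of children of $U$ that lie to the left of $C$ and have the same lifetime. So the index does not depend on the round. It lies between $0$ and $T_k/S-1$.

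Consider two $i$-gates $W$ and $W'$ that are consecutive in the order of the visits. Let $U$ be their lowest common ancestor, and let $C$ and $C'$ be the children of $U$ that contain them. Since the cut is non-decreasing, $C'$ lies to the right of $C$. The proper ancestors of $U$ contribute equally to both indices. There are two cases.
\begin{itemize}
\item If $C$ and $C'$ have the same lifetime, the index grows by at least $1$ from $W$ to $W'$.
\item Otherwise $U$ is a gate, and one of its phases ends between the two visits. The index changes by at least $1-S(U)/S$.
\end{itemize}
Let $\theta$ be a gate type above $(k_i,i)$ in the subtree of $\omega$, with thickness $S_\theta$ and phase length $t_\theta$. All phases of this type end at multiples of $t_\theta$, and different pairs $(W,W')$ give different ending times. So the second case occurs at most $\tau/t_\theta+1$ times with $U$ of type $\theta$. Summing the changes of the index yields
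\[
v_i\,S\leq T_k+\sum_\theta(\tau/t_\theta+1)\,S_\theta\leq3T_k+\tau\sum_\theta S_\theta/t_\theta,
\]
because the thickness is at most $T_k$ and at least halves from one gate type to the next.

For $i=1$ the last sum is empty. For $i\geq2$, the maximality of $k_i$ implies that each $\theta$ is a pair $(l,i')$ with $k_i\leq l\leq k$ and $i'<i$. So the sum is at most $(k-k_i+1)\cdot2w_{i-1}=4(k-k_i+1)w_i/m_i$. We divide by $w_i$, sum over $i$, and use \eqref{eq:ki}:
\[
\sum_it_iv_i\leq3T_k\sum_{i\geq1}\frac1{w_i}+\frac{4\tau}{32h}\Bigl(h-1+\sum_{d\geq1}2^{\lceil d/3\rceil-d}\Bigr)
\leq\frac{6T_k}{2^h}+\frac{\tau}{8h}\Bigl(h-1+\frac73\Bigr).
\]
The last term is at most $\tau/4$.
\end{proof}

\begin{lemma}[Every cut is often free]\label{lem:free}
A cut of length $\tau$ has at least $\tau/4-6T_k/2^h$ free rounds.
\end{lemma}

\begin{proof}
Let $f$ be the number of free rounds. Call an obstacle \emph{maximal} if it is not a descendant of another obstacle. Every blocked round is spent in a maximal obstacle. Let $Y_p$ be a visited maximal obstacle and let $W$ be its parent. The cut spends at most one phase of $W$ in $Y_p$.

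Suppose first that $W$ has a phase $p+1$ and that the cut visits $W$ throughout this phase. By (L) and the monotonicity of the cut, it stays to the right of $X_{p+1}$ and $Y_{p+1}$. So $W$ is the deepest wall that it visits in these rounds. Since $Y_p$ is maximal, neither $W$ nor any ancestor of $W$ is an obstacle, and these rounds are free. We charge the rounds spent in $Y_p$ to them. No round is charged twice, because it determines both $W$ and $p$.

In the remaining case, the last visit to $W$ takes place in phase $p$ or $p+1$. This happens for at most two obstacles per visited selected gate. Altogether $\tau-f\leq f+2\sum_it_iv_i$, and Lemma~\ref{lem:visit} concludes.
\end{proof}

We now push the bundles greedily. The formula for the resulting throughput is a form of the standard path representation of queues in series (see for instance \cite{GW}).

\begin{lemma}[Routing around the obstacles]\label{lem:route}
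The bundles of $\omega$ have a plan of congestion at most $4$ that stays in the rectangle of $\omega$, uses no edge of an obstacle during the lifetime of that obstacle, and gives each bundle a flow time of at most $25T_k/2^h$.
\end{lemma}

\begin{proof}
Number the rounds of $\omega$ from $1$ to $T_k$, and let $a$ and $b$ be its left and right ends. Let $\kappa(x,t)=0$ if $(x,t)$ lies in the rectangle of an obstacle, and $\kappa(x,t)=4$ otherwise. Set $G_a(t)=\min\{t,T_k/2\}$ and, for $a<x\leq b$,
\[
G_x(0)=0,\qquad G_x(t)=\min\{G_{x-1}(t),\ G_x(t-1)+\kappa(x,t)\}.
\]
These integers are non-increasing in $x$ and, by induction, non-decreasing in $t$. At the end of round $t\geq u$, place the $u$th bundle at the largest node $x$ with $G_x(t)\geq u$. This is a plan in which $G_x(t)-G_x(t-1)\leq\kappa(x,t)$ bundles cross edge $x$ in round $t$.

Unfold the recurrence from $(b,t)$, always following a term that attains the minimum, until node $a$ or time $0$ is reached. Each move goes one edge to the left or one round back. We obtain a time $t_0\in\{0,\ldots,t\}$ and a cut on rounds $t_0+1,\ldots,t$, with $f$ free rounds, such that $G_b(t)=G_a(t_0)+4f$.

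Let $\lambda=24T_k/2^h$. This is an integer, and $\lambda\leq T_k/2$ since $h\geq6$. Take $1\leq u\leq T_k/2$ and $t=u+\lambda\leq T_k$. If $t_0\geq T_k/2$, then $G_b(t)\geq T_k/2\geq u$. Otherwise, Lemma~\ref{lem:free} gives $G_b(t)\geq t_0+(t-t_0)-\lambda=u$. So the $u$th bundle is delivered by the end of round $u+\lambda$, with flow time at most $\lambda+1\leq25T_k/2^h$.
\end{proof}

\paragraph{The offline schedule.}
A wall of rank $l\geq1$ is \emph{sheltered} if, for every $k$ with $l<k\leq q$, it is a descendant of an obstacle of its ancestor of rank $k$. In particular the root is sheltered.

\begin{lemma}[Almost all walls are sheltered]\label{lem:shelter}
For each $l\geq1$, the expected fraction of the walls of rank $l$ that are not sheltered is at most $7(3/4)^h$.
\end{lemma}

\begin{proof}
Pick a uniformly random wall of rank $l$ by walking down from the root, choosing a uniformly random child each time. At each gate on the way, independently, the walk enters the child $Y_p$ of a lucky phase with probability $1/4$.

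Let $\omega$ be the ancestor of rank $k=l+d$. One of the integers $l+1,\ldots,k$ is a multiple of $2^{\lfloor\log d\rfloor}$, so $k_i>l$ for every $i\leq h+3\lfloor\log d\rfloor$. The walk therefore meets at least that many gates selected by $\omega$, at depths that are fixed in advance. It misses all the obstacles of $\omega$ with probability at most $(3/4)^{h+3\lfloor\log d\rfloor}$. The sum over $d\geq1$ is
$(3/4)^h\sum_{v\geq0}2^v(27/64)^v=\frac{32}5(3/4)^h$.
\end{proof}

The bundles of the other walls are postponed by a time proportional to the duration of their wall, so that they all fit into one extra unit of bandwidth. This is a simple case of the exchange between proportional delay and extra bandwidth used for broadcast scheduling by Edmonds and Pruhs \cite{EP} and by Robert and Schabanel \cite[Lemma~6]{RS}.

\begin{lemma}[Offline cost]\label{lem:offline}
$\E[\OPT]\leq12\,qT^2\,(3/4)^h$.
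\end{lemma}

\begin{proof}
Route the bundles of each sheltered wall by Lemma~\ref{lem:route}. If two sheltered walls share an edge, one is a descendant of the other. The plan of the descendant stays inside an obstacle of the ancestor, which the plan of the ancestor avoids. So these plans together have congestion at most~$4$.

For an unsheltered wall of rank $k$, move its $u$th bundle over the whole segment in the $(T_k+u)$th round after its lifetime ends. The flow time is at most $3T_k$. An unsheltered descendant of rank $l<k$ ends no later than this wall, and finishes its own moves within $2T_l\leq T_k$ further rounds. So these moves together have congestion at most $1$.

The total congestion is at most $5$. By Fact~\ref{fac:plan} and Lemma~\ref{lem:shelter},
\[
\E[\OPT]\leq\sum_{k=1}^q\frac{T^2}{2T_k}\Bigl(\frac{25T_k}{2^h}+7(3/4)^h\cdot3T_k\Bigr)\leq12\,qT^2\,(3/4)^h,
\]
since $25\cdot2^{-h}\leq3(3/4)^h$ for $h\geq6$.
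\end{proof}

The two cost bounds give the main theorem, by Yao's averaging argument \cite{Yao}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be $s$-speed $c$-competitive. Taking expectations over the coins of the instance and the random bits of $A$,
\[
\frac{qT^2}8
\underset{\text{(Lemma~\ref{lem:online})}}{\leq}\E[A_s]
\leq c\cdot\E[\OPT]
\underset{\text{(Lemma~\ref{lem:offline})}}{\leq}12\,c\,qT^2\,(3/4)^h.
\]
Hence $c\geq\frac1{96}(4/3)^h$.
\end{proof}

Allowing an additive constant in the definition of competitiveness changes nothing. Indeed, repeating the instance every $3T$ rounds, with fresh coins, multiplies both cost bounds by the number of repetitions.

\paragraph{Concluding remarks.}
We have determined the speed needed for a constant ratio up to a constant factor, but two questions remain. First, below this speed the exponents of our two bounds differ by a factor $\log\mu$. At constant speed $s\geq2$, the best ratio lies between $n^{\Omega(1/\log\log n)}$ and $O(n^{1/\lfloor s/2\rfloor})$, and we do not know whether it is polynomial. Second, Theorem~\ref{thm:main} holds in every network with prescribed routes that contains a path of $n$ edges, whereas \CF\ relies on the order of the line. It would be interesting to know whether a local policy at logarithmic speed also has a constant ratio on trees or on general networks.

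\appendix
\section{Omitted proof}

\begin{proof}[Proof of Fact~\ref{fac:size}]
By the definition of the $m_i$,
\[
\log\frac{T_k}{T_{k-1}}\leq h+\bigl(h+3\nu(k)\bigr)(5+\log h)+\frac{9\nu(k)^2+3\nu(k)}2.
\]
At most $q/2^v$ integers $k\in\{1,\ldots,q\}$ have $\nu(k)\geq v$. Hence $\sum_{k\leq q}\nu(k)\leq q$ and $\sum_{k\leq q}\nu(k)^2\leq\sum_{v\geq1}(2v-1)\,q/2^v=3q$. Summing over $k$ gives
\[
\log T\leq q\,\bigl(h+(h+3)(5+\log h)+15\bigr).
\]
The factor multiplying $q$, divided by $h\log h$, decreases with $h$ and is less than $6$ at $h=6$. So $\log T^3\leq18\,qh\log h=720\,sh\log h$.
\end{proof}

\end{document}
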